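\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\eps}{\varepsilon}
\newcommand{\A}{\mathcal A}
\newcommand{\K}{\mathcal K}
\newcommand{\Pc}{\mathcal P}
\newcommand{\sP}{\mathscr P}
\newcommand{\sQ}{\mathscr Q}
\newcommand{\sR}{\mathscr R}
\newcommand{\sC}{\mathscr C}
\newcommand{\sA}{\mathscr A}
\newcommand{\pic}{\pi_{\wedge}}
\newcommand{\pipal}{\pi_{\wedge}^{\mathsf{pal}}}
\newcommand{\rev}{\operatorname{rev}}
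\newcommand{\ins}[3]{\langle #1;#2\rangle_{#3}}
\newcommand{\by}{\boldsymbol y}
\newcommand{\bb}{\boldsymbol b}

\title{Cherry Tur\'an Densities: Palettes and Intervals without Jumps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{cherry Tur\'an density} $\pic(F)$ of a $3$-uniform hypergraph $F$, introduced by Reiher, R\"odl and Schacht, is the density threshold for finding $F$ in hypergraphs that satisfy the strongest of three standard uniformity conditions. Lamaison proved that palette constructions determine the Tur\'an densities for the two weaker conditions, and he left the cherry case open. Recently, Lin, Ma and Zhou showed that $\pic(F)$ vanishes exactly when the \emph{minimum-codegree palette density} $\pipal(F)$ does, and that zero is not a jump for $\pic$.

First, we prove that $\pic(F)=\pipal(F)$ for every $F$. Moreover, palettes with $s$ colors determine $\pic(F)$ up to an error of $3\sqrt{(\ln s)/s}$, regardless of $F$.

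Second, we prove that every rational number in $[0,1/100]$ is the cherry Tur\'an density of a single hypergraph. The same holds in an interval to the right of $1-1/k$ for every positive integer $k$. Thus $\pic$ has entire intervals without jumps.
\end{abstract}

\section{Introduction}

The Tur\'an problem for a $3$-uniform hypergraph, or \emph{$3$-graph}, $F$ asks for the largest edge density of a large $3$-graph with no copy of $F$. It is unsolved even for the tetrahedron $K_4^{(3)}$. Erd\H os and S\'os~\cite{ES} proposed a variant in which the host must be dense everywhere, and this variant has turned out to have a rich structure theory. Two of its basic questions are which constructions are optimal and which numbers occur as thresholds. We study both for the cherry Tur\'an density.

We write $[n]=\{1,\dots,n\}$ and abbreviate $\{u,v\}$ and $\{u,v,w\}$ to $uv$ and $uvw$. The \emph{shadow} $\partial F$ is the set of pairs covered by edges of $F$. The supremum of the empty set is taken to be $0$.

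\subsection{Uniform Tur\'an densities: background and palette constructions}

A $3$-graph $H=(V,E)$ is \emph{$(d,\mu,\wedge)$-dense} if, for all $P,Q\subseteq V\times V$, the set $K$ of triples $(x,y,z)$ with $(x,y)\in P$ and $(y,z)\in Q$ has at least $d|K|-\mu|V|^3$ members with $xyz\in E$. The \emph{cherry Tur\'an density} $\pic(F)$ is the supremum of those $d\in[0,1]$ for which arbitrarily large $F$-free $(d,\mu,\wedge)$-dense $3$-graphs exist for every $\mu>0$. Testing only sets of the form $P=X\times V$ gives the \emph{vertex-pair} Tur\'an density. Requiring also $Q=Y\times Z$ gives the \emph{vertex-set} Tur\'an density of Erd\H os and S\'os. The cherry and vertex-pair notions are due to Reiher, R\"odl and Schacht~\cite{RRStetra,RRScherry}; see~\cite{Reiher,Schacht} for surveys.

The standard lower bounds come from a construction that goes back to R\"odl~\cite{Rodl}. A \emph{palette} $\sP=(\sC,\sA)$ consists of a finite nonempty set $\sC$ of colors and a set $\sA\subseteq\sC^3$ of \emph{admissible} triples. We say that $F$ \emph{admits} $\sP$ if, for some linear order $\prec$ on $V(F)$ and some $\varphi:\partial F\to\sC$, every edge $uvw$ with $u\prec v\prec w$ satisfies
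\[
(\varphi(uv),\varphi(uw),\varphi(vw))\in\sA .
\]
For $r\in[3]$, let $\ins{a,b}{c}{r}$ be the triple obtained from $(a,b)$ by inserting $c$ in position $r$. For example, $\ins{a,b}{c}{2}=(a,c,b)$. Put
\[
N_r(a,b):=\{c\in\sC:\ins{a,b}{c}{r}\in\sA\},
\qquad
\delta(\sP):=\min_{r\in[3]}\ \min_{a,b\in\sC}\frac{|N_r(a,b)|}{|\sC|}.
\]
The number $\delta(\sP)$ is the \emph{minimum codegree} of $\sP$. Note that the minimum includes the \emph{diagonal pairs} $a=b$. The \emph{minimum-codegree palette density} of $F$ is
\[
\pipal(F):=\sup\{\delta(\sP):F\text{ does not admit }\sP\},
\]
and it satisfies $\pipal(F)\le\pic(F)$; see~\cite[Lemma~2.5]{LMZ}.

Reiher~\cite[Section~3]{Reiher} raised the question of how far palettes describe the three densities. Lamaison~\cite{Lamaison} proved that they determine the vertex-set and vertex-pair densities of every $3$-graph. His theorem was extended to higher uniformities in~\cite{LSWZ}, and it underlies both recent determinations of the vertex-set density of the tetrahedron~\cite{Bucic,KKLLSW}. His method does not control the codegree of two colors sampled at the same time, and the third case remained open; see~\cite[Section~7]{Lamaison}.

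\begin{problem}\label{prob:palette}
Is $\pic(F)=\pipal(F)$ for every $3$-graph $F$?
\end{problem}

Lin, Ma and Zhou~\cite{LMZ} settled this at the value zero. Following Lamaison, call $F$ \emph{max-layered} if it admits a palette with colors in $\N$ in which each admissible triple has a unique largest entry and different admissible triples have different largest entries.

\begin{theorem}[Lin, Ma and Zhou~\cite{LMZ}]\label{thm:LMZ}
For every $3$-graph $F$,
\[
\pic(F)=0\iff F\text{ is max-layered}\iff\pipal(F)=0 .
\]
\end{theorem}

We now turn to the set $\Pi_\wedge:=\{\pic(F):F\text{ is a $3$-graph}\}$. A number $\alpha\in[0,1)$ is a \emph{jump} for $\pic$ if $\Pi_\wedge\cap(\alpha,\alpha+c)=\emptyset$ for some $c>0$. The values $0$, $1/3$, $1/2$ and $2/3$ are attained by cliques~\cite{RRScherry,BPRRS}. Lin, Ma and Zhou~\cite{LMZ} proved that zero is not a jump, by an argument that does not determine the small densities it produces.

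Much more is known about Tur\'an-type densities when a \emph{family} may be forbidden. Intervals of uniform Tur\'an densities of possibly infinite families were found in~\cite{LLP,LiLiu}. Codegree Tur\'an densities of families are dense in $[0,1]$~\cite{MZ}, and finite families attain every rational in $[0,1)$~\cite{GPRS}. The corresponding statement for the codegree density of a single hypergraph is conjectured in~\cite{GPRS}.

\subsection{Our results}

Our main result answers Problem~\ref{prob:palette}. It extends the relation between $\pic$ and $\pipal$ in Theorem~\ref{thm:LMZ} from the value zero to all values.

\begin{theorem}\label{thm:main}
For every $3$-graph $F$, we have $\pic(F)=\pipal(F)$. Moreover, if $F$ has an edge and $s\ge3$, then some palette $\sP$ with $s$ colors is not admitted by $F$ and satisfies
\[
\delta(\sP)\ge\pic(F)-3\sqrt{\frac{\ln s}{s}} .
\]
\end{theorem}

Together with Lamaison's theorems, this shows that palettes determine all three uniform Tur\'an densities. Since admission of a given palette can be checked by a finite search, we also obtain the following.

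\begin{corollary}
There is an algorithm that, given $F$ and a rational $\eps>0$, computes $\pic(F)$ to within $\eps$. It inspects only palettes with $O(\eps^{-2}\log(1/\eps))$ colors, as $\eps\to0$.
\end{corollary}

Our second result uses Theorem~\ref{thm:main} to strengthen the non-jump theorem of~\cite{LMZ} for $\pic$.

\begin{theorem}\label{thm:values}
For every integer $k\ge1$ and every rational $x\in[k,k+\frac1{99}]$, there is a $3$-graph $F$ with $\pic(F)=1-1/x$. In particular, $\Pi_\wedge$ contains every rational number in $[0,\frac1{100}]$.
\end{theorem}

Hence no number in $[0,\frac1{100})$ is a jump for $\pic$, and neither is any number of the form $1-1/k$.

\subsection{Proof overview and organization}

\paragraph{The palette theorem.}
Lamaison's sampling lemma leads to palettes, not admitted by $F$, in which \emph{almost all} pairs of colors have large codegree. We pass to a limit, a measurable palette in which the exceptional pairs form a null set. A random sample $x_1,\dots,x_s$ from the limit has the right codegree at every pair of distinct colors. However, the limit says nothing about diagonal pairs.

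The main step is to supply the missing triples. We let $(x,x)$ imitate pairs $(x',x)$ with $x'$ very close to $x$. The neighborhoods of these pairs need not converge, so we use a weak limit of their distribution, as in the theory of Young measures. We then show that the new triples do not help to color $F$: the pairs of $F$ that share a color can be pulled apart one at a time. Related ideas appear in the work of Austin and Tao~\cite{AT} on repairing hypergraphs, and in the work of Li and Liu~\cite{LiLiu}, who trade a repeated color for an ordered sequence of colors.

\paragraph{The intervals.}
As in~\cite{LMZ}, we separate a product of palettes from a suitable target palette. To obtain the exact value $\alpha$, we need a target of minimum codegree $\alpha$ that receives no homomorphism from a product of palettes of minimum codegree above $\alpha$. We restrict such a homomorphism to a line of the product on which it is not constant, in the spirit of El-Zahar and Sauer~\cite{EZS}. Our target forces the image to spread out as we move from line to line, until an averaging argument gives a contradiction.

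\paragraph{Organization.}
Section~\ref{sec:prelim} lists the results we quote. Section~\ref{sec:main} deduces Theorem~\ref{thm:main} from two key lemmas, which are proved in Sections~\ref{sec:limit} and~\ref{sec:repair}. Section~\ref{sec:values} contains the proof of Theorem~\ref{thm:values}, and Section~\ref{sec:conclusion} discusses what remains open.

\section{Preliminaries}\label{sec:prelim}

\subsection{Reduced $3$-graphs}

A \emph{reduced $3$-graph} $\A$ with finite index set $I\subseteq\N$ has disjoint finite nonempty vertex classes $\Pc^{ij}$ for $ij\in\binom I2$. For each $ijk\in\binom I3$, it has a $3$-partite $3$-graph $\A^{ijk}$ on $\Pc^{ij},\Pc^{ik},\Pc^{jk}$, called a \emph{constituent}. It is \emph{$(d,\wedge)$-dense} if, in every constituent, any two vertices from different classes form an edge with at least a $d$-fraction of the third class.

A \emph{reduced map} from $F$ to $\A$ consists of a map $\iota:V(F)\to I$ that is injective on each pair of $\partial F$, together with vertices $\psi(uv)\in\Pc^{\iota(u)\iota(v)}$ for $uv\in\partial F$, such that $\{\psi(uv),\psi(uw),\psi(vw)\}$ is an edge of $\A$ for every $uvw\in E(F)$. If there is none, then $\A$ is \emph{$F$-free}.

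\begin{theorem}[Reiher~{\cite[Theorem~3.3]{Reiher}}]\label{thm:reiher}
The density $\pic(F)$ is the supremum of those $d\in[0,1]$ for which, for every $m$, there is an $F$-free $(d,\wedge)$-dense reduced $3$-graph with $m$ indices.
\end{theorem}

In the next lemma, it is essential that $h$ does not depend on $m$.

\begin{lemma}[Lamaison~{\cite[Lemma~2.1]{Lamaison}}]\label{lem:lamaison}
For every $\eps>0$ there is $h=h(\eps)$ such that for every $m$ there is $N=N(m,\eps)$ with the following property. Suppose that every constituent of a reduced $3$-graph with $N$ indices has edge density at least $\rho$. Then there are a set $U$ of $m$ indices and, for each $ij\in\binom U2$, a list of $h$ vertices of $\Pc^{ij}$, with repetitions allowed, such that for every $ijk\in\binom U3$ at least $(\rho-\eps)h^3$ of the $h^3$ triples formed from the three corresponding lists are edges.
\end{lemma}

\subsection{Palette homomorphisms}

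A \emph{homomorphism} between palettes is a map of colors that sends admissible triples to admissible triples. We write $\sP\to\sQ$ if one exists. In that case every $3$-graph admitting $\sP$ admits $\sQ$. The palette $\rev(\sP)$ is obtained by reversing every admissible triple, and it has the same minimum codegree as $\sP$. In a \emph{product} of palettes, the colors are tuples, and a triple is admissible if it is admissible in every coordinate.

\begin{theorem}[Kr\'al', Ku\v cer\'ak, Lamaison and Tardos~{\cite[Theorem~13]{KKLT}}; see also~\cite{KPSS}]\label{thm:separation}
Some $3$-graph admits $\sP$ but not $\sQ$ if and only if $\sP\not\to\sQ$ and $\sP\not\to\rev(\sQ)$.
\end{theorem}

\section{Proof of the palette theorem}\label{sec:main}

Let $\Omega:=\{0,1\}^{\N}$. For $x\in\Omega$, let $C_n(x)$ be the set of points that agree with $x$ in the first $n$ coordinates. We call these sets \emph{cylinders}.

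\begin{definition}[Measurable palettes]
A \emph{measurable palette} is a pair $(\lambda,M)$, where $\lambda$ is a Borel probability measure on $\Omega$ and $M\subseteq\Omega^3$ is a Borel set. It is \emph{$d$-dense} if, for each $r\in[3]$ and $\lambda^2$-almost every $(x,y)$,
\[
\lambda\{z:\ins{x,y}{z}{r}\in M\}\ge d .
\]
A $3$-graph $F$ \emph{admits} $(\lambda,M)$ if, for some linear order $\prec$ on $V(F)$, a set of points $z\in\Omega^{\partial F}$ of positive product measure satisfies $(z_{uv},z_{uw},z_{vw})\in M$ for all edges $uvw$ with $u\prec v\prec w$.
\end{definition}

The first key lemma produces a measurable palette, and the second makes it finite.

\begin{lemma}\label{lem:limit}
If $0<d<\pic(F)$, then there is a $d$-dense measurable palette not admitted by $F$.
\end{lemma}

\begin{lemma}\label{lem:repair}
Let $(\lambda,M)$ be a $d$-dense measurable palette and let $s\ge3$. There is a palette $\sP$ with $s$ colors and $\delta(\sP)\ge d-3\sqrt{(\ln s)/s}$ such that every $3$-graph admitting $\sP$ also admits $(\lambda,M)$.
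\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $F$ has no edge, then both densities are $0$. Otherwise, fix $s\ge3$. The $3$-graph $F$ does not admit the palette on $[s]$ with no admissible triple. Hence we can choose a palette $\sP$ on $[s]$ of largest minimum codegree among those not admitted by $F$. By Lemmas~\ref{lem:limit} and~\ref{lem:repair},
\[
\delta(\sP)\ge d-3\sqrt{(\ln s)/s}\qquad\text{whenever }0<d<\pic(F).
\]
This gives the stated bound, which is trivial if $\pic(F)=0$. Letting $s\to\infty$ yields $\pipal(F)\ge\pic(F)$, and the reverse inequality was recalled in the introduction.
\end{proof}

\section{Proof of Lemma~\ref{lem:limit}}\label{sec:limit}

We first find finite palettes that satisfy the codegree condition up to a small error.

\begin{lemma}\label{lem:almost}
Let $0<d<\pic(F)$ and $\mu>0$. There is a palette $(\sC,\sA)$ not admitted by $F$ such that, for all $r\in[3]$ and $X,Y\subseteq\sC$,
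\begin{equation}\label{eq:almost}
\sum_{(a,b)\in X\times Y}|N_r(a,b)|\ge d|X||Y||\sC|-\mu|\sC|^3 .
\end{equation}
\end{lemma}

\begin{proof}
Put $\eps:=\mu/3$, choose $t$ with $3t^2e^{-2\eps^2t}\le\eps$, and let $h=h(\eps)$ be as in Lemma~\ref{lem:lamaison}. By Ramsey's theorem, there is $m$ such that every coloring of $\binom{[m]}3$ with $2^{(ht)^3}$ colors has a homogeneous set of size $|V(F)|$. By Theorem~\ref{thm:reiher}, there is an $F$-free $(d,\wedge)$-dense reduced $3$-graph $\A$ with $N(m,\eps)$ indices.

Let $i<j<k$, and let $(u_a)$, $(v_a)$, $(w_a)$ be sequences in $\Pc^{ij}$, $\Pc^{ik}$, $\Pc^{jk}$ indexed by the same finite set $L$. Their \emph{pattern} is the palette on $L$ in which $(a,b,c)$ is admissible if $\{u_a,v_b,w_c\}$ is an edge of $\A$.

Define a reduced $3$-graph $\mathcal B$ with vertex classes $(\Pc^{ij})^t$, in which three sequences form an edge if their pattern has minimum codegree at least $d-\eps$. Consider three uniformly random sequences, and fix $a,b\in[t]$ and $r\in[3]$. Given the two vertices indexed by $a$ and $b$, the size of $N_r(a,b)$ is binomial with $t$ trials and success probability at least $d$. By Hoeffding's inequality and the choice of $t$, every constituent of $\mathcal B$ has density at least $1-\eps$.

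Apply Lemma~\ref{lem:lamaison} to $\mathcal B$. For each $ij\in\binom U2$, concatenating the $h$ chosen sequences gives a sequence in $\Pc^{ij}$ indexed by $\sC:=[h]\times[t]$. By the choice of $m$, there are $|V(F)|$ indices in $U$ all of whose triples have the same pattern $(\sC,\sA)$.

Suppose that $(\prec,\varphi)$ shows that $F$ admits this palette. Map $V(F)$ to these indices in increasing order, and let $\psi(uv)$ be the entry indexed by $\varphi(uv)$ in the corresponding sequence. This is a reduced map from $F$ to $\A$, a contradiction.

Finally, split $\sC$ into the blocks $B_\sigma=\{\sigma\}\times[t]$, and fix $r$, $X$ and $Y$. If the triple of blocks $\ins{B_\sigma,B_\tau}{B_\rho}{r}$ comes from an edge of $\mathcal B$, then it contributes at least
\[
(d-\eps)\,t\,|X\cap B_\sigma|\,|Y\cap B_\tau|
\]
to the sum in~\eqref{eq:almost}. At most $2\eps h^3$ triples of blocks do not come from edges, and each falls short of this amount by at most $t^3$. Thus the sum is at least $(d-\eps)|X||Y||\sC|-2\eps|\sC|^3$, which implies~\eqref{eq:almost}.
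\end{proof}

We now take a limit. The argument is that of Lov\'asz and Szegedy~\cite{LS}, based on the weak regularity lemma of Frieze and Kannan~\cite{FK}.

For a function $W$ of three variables on a probability space, and an order $\prec$ on $V(F)$, put
\[
\|W\|_\square:=\sup_{X,Y,Z}\Bigl|\int_{X\times Y\times Z}W\Bigr|,
\qquad
t_\prec(W):=\int\prod_{\substack{uvw\in E(F)\\u\prec v\prec w}}W(z_{uv},z_{uw},z_{vw})\,dz .
\]
If $W$ and $W'$ take values in $[0,1]$, then
\begin{equation}\label{eq:counting}
|t_\prec(W)-t_\prec(W')|\le|E(F)|\,\|W-W'\|_\square .
\end{equation}
To see this, replace $W$ by $W'$ one edge at a time. Two edges of $F$ share at most one pair. So, once the variables outside the current edge are fixed, the other factors multiply to $g_1(x)g_2(y)g_3(z)$ for some $[0,1]$-valued functions $g_1,g_2,g_3$.

\begin{proof}[Proof of Lemma~\ref{lem:limit}]
Let $(\sC_n,\sA_n)$ be given by Lemma~\ref{lem:almost} with $\mu=1/n$. Equip $\sC_n$ with the uniform measure, and let $W_n$ be the indicator of $\sA_n$. Then $t_\prec(W_n)=0$ for every order $\prec$.

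We choose sets $S_{n,1},S_{n,2},\ldots\subseteq\sC_n$, three at a time. Let $W_{n,k}$ be obtained by averaging $W_n$ over the boxes whose sides are atoms of the algebra generated by $S_{n,1},\dots,S_{n,3k}$. Choose the next three sets so that their product attains $\eta_{n,k}:=\|W_n-W_{n,k}\|_\square$. Then $\eta_{n,k}\le\|W_{n,k+1}-W_{n,k}\|_2$. These differences are orthogonal, so $\sum_k\eta_{n,k}^2\le1$.

Map $\sC_n$ to $\Omega$ by recording membership in the sets $S_{n,i}$. Let $\lambda_n$ be the image of the uniform measure, and let $\nu_n$ be the image in $\Omega^3$ of the measure with density $W_n$. Pass to a subsequence along which $\lambda_n\to\lambda$ and $\nu_n\to\nu$ weakly, and $\eta_{n,k}\to\eta_k$ for every $k$. Cylinders are clopen, so their measures converge. Also $\sum_k\eta_k^2\le1$, so $\eta_k\to0$. Since $\nu_n\le\lambda_n^3$, the measure $\nu$ has a Borel density $W:\Omega^3\to[0,1]$ with respect to $\lambda^3$.

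Let $W^{(k)}$ be the conditional expectation of $W$ given the first $3k$ coordinates of each variable. For fixed $k$, the quantity $t_\prec(W_{n,k})$ is a finite sum over tuples of cylinders. Terms involving a $\lambda$-null cylinder tend to zero, and the others tend to the corresponding terms of $t_\prec(W^{(k)})$. Hence~\eqref{eq:counting} gives $t_\prec(W^{(k)})\le|E(F)|\eta_k$. As $W^{(k)}\to W$ in $L^1$, we get $t_\prec(W)=0$ for every $\prec$. Therefore $F$ does not admit $(\lambda,M)$, where $M:=\{W>0\}$.

For cylinders $X$ and $Y$, letting $n\to\infty$ in~\eqref{eq:almost} gives
\[
\int_{X\times Y}\int W(\ins{x,y}{z}{r})\,d\lambda(z)\,d\lambda^2(x,y)\ge d\,\lambda(X)\lambda(Y).
\]
By martingale convergence, the inner integral is at least $d$ almost everywhere. Since $\mathbf 1_M\ge W$, the pair $(\lambda,M)$ is $d$-dense.
\end{proof}

\section{Proof of Lemma~\ref{lem:repair}}\label{sec:repair}

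Fix a $d$-dense measurable palette $(\lambda,M)$. Unless stated otherwise, measures in this section are powers of $\lambda$. We first state an auxiliary lemma, then construct the palette, and finally prove the auxiliary lemma.

\subsection{A rule for diagonal pairs}

For $x',x,y\in\Omega$, let
\[
R(x',x,y):=\{r\in[3]:\ins{x',x}{y}{r}\in M\}
\]
be the set of positions in which $y$ completes the pair $(x',x)$. The next lemma provides a probability distribution that replaces $R(x,x,y)$. Any finitely many of its possible outcomes can be realized at once by splitting $x$ into two points.

\begin{lemma}\label{lem:diagonal}
There are Borel functions $f_R:\Omega^2\to[0,1]$, for $R\subseteq[3]$, with the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item We have $\sum_Rf_R=1$ almost everywhere, and $\sum_{R\ni r}\int f_R(x,y)\,d\lambda(y)\ge d$ for every $x\in\Omega$ and $r\in[3]$.
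\item Let $0\le\ell\le k$ and $R_1,\dots,R_\ell\subseteq[3]$. Let $Z\subseteq\Omega\times\Omega^k$ be a Borel set of positive measure such that $f_{R_j}(x,y_j)>0$ for all $(x,\by)\in Z$ and $j\in[\ell]$. Then the set of $(x',x,\by)$ satisfying
\[
(x,\by)\in Z,\qquad(x',\by)\in Z,\qquad R(x',x,y_j)=R_j\quad\text{for all }j\in[\ell]
\]
has positive measure.
\end{enumerate}
\end{lemma}

\subsection{The palette construction}

\begin{proof}[Proof of Lemma~\ref{lem:repair}]
Sample $x_1,\dots,x_s$ independently from $\lambda$. Given these points, choose a set $R_{ij}\subseteq[3]$ independently for each ordered pair $i\ne j$, taking $R_{ij}=R$ with probability $f_R(x_i,x_j)$. Let $\sP$ be the palette on $[s]$ whose admissible triples are
\begin{itemize}
\item the triples $(i,j,k)$ of distinct colors with $(x_i,x_j,x_k)\in M$, and
\item the triples $\ins{i,i}{j}{r}$ with $i\ne j$ and $r\in R_{ij}$.
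\end{itemize}
In particular, no triple $(i,i,i)$ is admissible.

Fix $r\in[3]$ and $i,j\in[s]$, and condition on $x_i$ and $x_j$. The events $k\in N_r(i,j)$ for $k\notin\{i,j\}$ are independent, and almost surely each has probability at least $d$. For $i\ne j$ this holds because $(\lambda,M)$ is $d$-dense, and for $i=j$ it holds by Lemma~\ref{lem:diagonal}(i). By Hoeffding's inequality,
\[
\Pr\bigl(|N_r(i,j)|<d(s-2)-\sqrt{2s\ln s}\bigr)\le s^{-4}.
\]
We have $3s^2\cdot s^{-4}<1$ and $2+\sqrt{2s\ln s}\le3\sqrt{s\ln s}$. So $\delta(\sP)\ge d-3\sqrt{(\ln s)/s}$ with positive probability.

The pair $(\sP,(R_{ij}))$ has finitely many possible values. Fix a value that has positive probability and satisfies this bound. Then the set $Z_0$ of all $(x_1,\dots,x_s)$ such that
\[
(x_i,x_j,x_k)\in M\text{ for all admissible }(i,j,k)\text{ with distinct entries},
\]
and $f_{R_{ij}}(x_i,x_j)>0$ for all $i\ne j$, has positive measure.

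Let $V$ be a finite linearly ordered set with a coloring $c:V\to[s]$. Define $Z(V)$ to be the set of $z\in\Omega^V$ satisfying the following conditions.
\begin{enumerate}[label=(Z\arabic*)]
\item We have $(z_u,z_v,z_w)\in M$ whenever $u,v,w$ are distinct, $(c(u),c(v),c(w))$ is admissible, and any two of $u,v,w$ with the same color are listed in increasing order.
\item We have $f_{R_{c(u)c(v)}}(z_u,z_v)>0$ whenever $c(u)\ne c(v)$.
\end{enumerate}
These conditions depend only on the order within each color class.

We claim that $Z(V)$ has positive measure, and we argue by induction on $|V|$. If $c$ is injective, the claim follows from the positivity of $Z_0$. Otherwise, let $u'<u$ be consecutive elements of one color class. By induction, $Z:=Z(V\setminus\{u'\})$ has positive measure. Write its points as $(x,\by)$, where $x$ is the coordinate of $u$. By (Z2), we may apply Lemma~\ref{lem:diagonal}(ii), prescribing the set $R_{c(u)c(v)}$ for each coordinate $v$ with $c(v)\ne c(u)$. We obtain a set of points $(x',x,\by)$ of positive measure. Regard each as a point $z\in\Omega^V$ with $z_{u'}=x'$. We check that $z\in Z(V)$.

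The conditions that do not involve $u'$ hold because $(x,\by)\in Z$. Next, since $u'$ and $u$ are consecutive in their class, renaming $u'$ as $u$ identifies $Z(V\setminus\{u\})$ with $Z$. So the conditions that do not involve $u$ hold because $(x',\by)\in Z$. A condition that involves both $u'$ and $u$ must be an instance of (Z1) for a triple $\ins{u',u}{v}{r}$. Its admissibility means that $c(v)\ne c(u)$ and
\[
r\in R_{c(u)c(v)}=R(z_{u'},z_u,z_v).
\]
Thus this condition holds as well, which proves the claim.

Finally, suppose that $F$ admits $\sP$ by means of $(\prec,\varphi)$. Take $V=\partial F$ with the coloring $\varphi$ and the lexicographic order induced by $\prec$. If $u\prec v\prec w$ form an edge, then $uv<uw<vw$. Hence (Z1) gives $(z_{uv},z_{uw},z_{vw})\in M$ for every $z\in Z(V)$. By the claim, $F$ admits $(\lambda,M)$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:diagonal}}

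\begin{proof}
Let $\K$ be the set of families $g=(g_R)_{R\subseteq[3]}$ of nonnegative elements of $L^2(\lambda)$ such that
\[
\sum_Rg_R=1\qquad\text{and}\qquad\sum_{R\ni r}\int g_R\,d\lambda\ge d\quad\text{for each }r\in[3].
\]
This is a bounded closed convex subset of a separable Hilbert space. With the weak topology, it is therefore compact and metrizable, and we fix a metric on it.

Let $\theta(x',x)$ be the family of indicators of the sets $\{y:R(x',x,y)=R\}$. Since $(\lambda,M)$ is $d$-dense, $\theta(x',x)\in\K$ for almost every $(x',x)$. Redefine $\theta$ to be a fixed element of $\K$ on the exceptional null set. By Fubini's theorem, $\theta:\Omega^2\to\K$ is Borel.

Let $\kappa_n$ be the distribution of $(x',x)$, where $x$ has distribution $\lambda$ and $x'$ is drawn from $\lambda$ conditioned on $C_n(x)$. Both marginals of $\kappa_n$ equal $\lambda$, and $\kappa_n$ is absolutely continuous with respect to $\lambda^2$.

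\smallskip
\noindent\emph{Step 1: choosing the functions.}
Fix finite Borel partitions $\mathcal U_1,\mathcal U_2,\dots$ of $\K$ into nonempty parts, each refining the previous one, with maximum diameters tending to zero. For a part $U$, let $p_{U,n}(x)$ be the conditional $\kappa_n$-probability that $\theta(x',x)\in U$, given $x$. There are countably many parts. So we may restrict $n$ to a subsequence along which $p_{U,n}$ converges weakly in $L^2(\lambda)$ to some $p_U$, for every $U$.

For almost every $x$, the numbers $p_U(x)$ are nonnegative, they sum to $1$ over $\mathcal U_1$, and $p_U(x)$ is the sum of $p_{U'}(x)$ over the parts $U'\subseteq U$ of the next partition. For such $x$, we can choose parts
\[
U_1(x)\supseteq U_2(x)\supseteq\cdots,\qquad U_i(x)\in\mathcal U_i,\qquad p_{U_i(x)}(x)>0 .
\]
We always take the first available part in a fixed enumeration, so these choices are Borel in $x$. Let $f^x\in\K$ be the unique point in the closures of all the $U_i(x)$. For the remaining $x$, let $f^x$ be a fixed element of $\K$. Then $x\mapsto f^x$ is Borel. Define
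\[
f_R(x,y):=\limsup_{i\to\infty}\frac1{\lambda(C_i(y))}\int_{C_i(y)}f^x_R\,d\lambda,
\]
where $0/0:=0$. This function is Borel. For every $x$, martingale convergence gives $f_R(x,\cdot)=f_R^x$ almost everywhere. Since $f^x\in\K$, property (i) follows.

\smallskip
\noindent\emph{Step 2: realizing the prescribed sets.}
Let $Z$ and $R_1,\dots,R_\ell$ be as in (ii). For $x\in\Omega$ and $g\in\K$, put
\[
\Phi_x(g):=\int\mathbf 1_Z(x,\by)\prod_{j=1}^{\ell}g_{R_j}(y_j)\,d\lambda^k(\by).
\]
For each $x$, the function $\Phi_x$ is continuous on $\K$. Indeed, if $\mathbf 1_Z(x,\cdot)$ is replaced by the indicator of a box, the integral becomes a product of weakly continuous functionals. In general, we approximate $\mathbf 1_Z(x,\cdot)$ in $L^1$ by linear combinations of such indicators. Since $0\le g_R\le1$, the resulting approximation of $\Phi_x$ is uniform on $\K$.

By the hypothesis on $Z$ and Fubini's theorem, $\Phi_x(f^x)>0$ for a set of $x$ of positive measure. For almost every such $x$, continuity shows that $\Phi_x$ is bounded away from zero on some $U_i(x)$. By countability, there are a part $U$ and a rational $\gamma>0$ for which
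\[
D:=\Bigl\{x:p_U(x)>0\text{ and }\inf_{g\in U}\Phi_x(g)\ge\gamma\Bigr\}
\]
has positive measure. This set is Borel, since the infimum may be taken over a countable dense subset of $U$.

The $(\kappa_n\times\lambda^k)$-measure of the set of $(x',x,\by)$ with $(x,\by)\in Z$ and $R(x',x,y_j)=R_j$ for all $j\in[\ell]$ equals
\begin{equation}\label{eq:positive}
\int\Phi_x(\theta(x',x))\,d\kappa_n(x',x)\ge\gamma\int_Dp_{U,n}\,d\lambda\longrightarrow\gamma\int_Dp_U\,d\lambda>0 .
\end{equation}

\smallskip
\noindent\emph{Step 3: staying inside $Z$.}
Given $\eps>0$, choose a set $Z'$ that depends on finitely many binary coordinates and satisfies $\lambda^{k+1}(Z\triangle Z')<\eps$. For large $n$, almost surely under $\kappa_n\times\lambda^k$, the points $(x,\by)$ and $(x',\by)$ are both in $Z'$ or both outside it. Each has distribution $\lambda^{k+1}$, so the probability that exactly one lies in $Z$ is less than $2\eps$. Thus this probability tends to zero.

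Together with~\eqref{eq:positive}, this shows that the set in (ii) has positive $(\kappa_n\times\lambda^k)$-measure for some $n$. By absolute continuity, it has positive $\lambda^{k+2}$-measure.
\end{proof}

\section{Intervals without jumps}\label{sec:values}

In this section we prove Theorem~\ref{thm:values}. We begin by turning it into a statement about palettes.

\begin{definition}[Certificates]
A pair of palettes $(\sP,\sQ)$ is a \emph{certificate} for $\alpha$ if $\delta(\sQ)\ge\alpha$, $\sP\not\to\sQ$, and $\sP\to\sR$ for every palette $\sR$ with $\delta(\sR)>\alpha$.
\end{definition}

\begin{lemma}\label{lem:certificate}
If $\alpha\in[0,1)$ has a certificate, then $\alpha\in\Pi_\wedge$.
\end{lemma}

\begin{proof}
Let $(\sP,\sQ)$ be a certificate, and let $\sP'$ be the disjoint union of $\sP$ and $\rev(\sP)$. Then $\sP'$ maps to neither $\sQ$ nor $\rev(\sQ)$. Since reversal preserves minimum codegree, $\sP'$ maps to every $\sR$ with $\delta(\sR)>\alpha$. By Theorem~\ref{thm:separation}, some $F$ admits $\sP'$ but not $\sQ$. Hence $\pipal(F)=\alpha$, and Theorem~\ref{thm:main} gives $\pic(F)=\alpha$.
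\end{proof}

The next lemma is a palette version of the tree suspension of Ai, Ding, Liu and Yang~\cite{ADLY}.

\begin{lemma}\label{lem:cone}
If a rational $\alpha\in[0,1)$ has a certificate, then so does $\alpha^+:=1/(2-\alpha)$.
\end{lemma}

\begin{proof}
Let $(\sP,\sQ)$ be a certificate for $\alpha$. Replacing every color of $\sQ$ by the same number of copies preserves the certificate. So we may assume that the color set $\sC$ of $\sQ$ has size $n$ with $(1-\alpha)n$ an integer.

Form $\sQ^+$ by adding a set $D$ of $(1-\alpha)n$ new colors and all triples that meet both $\sC$ and $D$. Every set $N_r(a,b)$ misses at most $(1-\alpha)n$ of the $(2-\alpha)n$ colors, so $\delta(\sQ^+)\ge\alpha^+$. Form $\sP^+$ from $\sP$ by adding, for each color $v$, a disjoint copy $\sP_v$ of $\sP$ and the triples $(v,v,z)$ for all colors $z$ of $\sP_v$.

A homomorphism $\sP^+\to\sQ^+$ must send some color $v$ of $\sP$ to $D$, because $\sP\not\to\sQ$. It then sends $\sP_v$ into $\sC$, which is impossible for the same reason.

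Now let $\delta(\sR)>\alpha^+$. As $\alpha^+\ge\alpha$, there is a homomorphism $g:\sP\to\sR$. The palette induced by $\sR$ on any set $N_3(a,a)$ has minimum codegree greater than $1-(1-\alpha^+)/\alpha^+=\alpha$. We can therefore extend $g$ to $\sP^+$ by mapping each $\sP_v$ into $N_3(g(v),g(v))$.
\end{proof}

The following lemma is the main part of the proof.

\begin{lemma}\label{lem:small}
Every rational $\alpha\in(0,\frac1{100}]$ has a certificate.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:values}]
A certificate for $0$ is given by a single triple on three colors together with a one-color palette with no admissible triple. Thus, by Lemma~\ref{lem:small}, the number $1-1/x$ has a certificate for every rational $x\in[1,1+\frac1{99}]$. If $\alpha=1-1/x$, then $\alpha^+=1-1/(x+1)$. The theorem now follows from Lemmas~\ref{lem:cone} and~\ref{lem:certificate}.
\end{proof}

\subsection{Forcing small sets}

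Fix a rational $\alpha\in(0,\frac1{100}]$, and view $\T=[0,1)$ as a circle. All arcs below are half-open and have rational endpoints. A \emph{test set} is a finite union of arcs of total length at least $\alpha$. A family $\mathcal T$ of test sets \emph{forces} $X\subseteq\T$ if every probability measure $\nu$ on $\T$ with $\nu(T)>\alpha$ for all $T\in\mathcal T$ satisfies $\nu(X)>0$.

\begin{lemma}\label{lem:force}
Let $K\ge100$ be an integer, and let $X_1,\dots,X_m\subseteq[\frac12,1)$ be arcs of length $1/K$. Some family of at most $5.1K+m$ test sets forces all of $X_1,\dots,X_m$.
\end{lemma}

\begin{proof}
If $\alpha K\le1$, take the arcs $X_i$ themselves. Assume that $\alpha K>1$, and put $\eta:=1/(5K)<\alpha/5$. By Dirichlet's approximation theorem, there are integers $p$ and $1\le q\le5K$ with $|q\alpha-p|\le\eta$. Necessarily $p\ge1$ and $q\ge2$. Put $\beta:=p-(q-1)\alpha$, so that $|\beta-\alpha|\le\eta$. In each case below, $\nu$ denotes a probability measure that gives every chosen set measure greater than $\alpha$.

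\smallskip
\noindent\emph{Case 1: $\beta\le\alpha$.}
Let $B=[0,\beta)$. Take the $q-1$ consecutive arcs of length $\alpha$ that follow $B$ around the circle, and the sets $B\cup X_i$. The latter have length $\beta+1/K\ge\alpha$. The $q-1$ arcs and $B$ together cover each point exactly $p$ times. Hence $\nu(B)\le p-(q-1)\alpha\le\alpha$, and so $\nu(X_i)>0$ for every $i$.

\smallskip
\noindent\emph{Case 2: $\beta>\alpha$.}
Now $\gamma:=p/q\in(\alpha,\alpha+\eta]$. Take $q$ consecutive arcs of length $\gamma$, starting with $B=[0,\gamma)$ and $B'=[\gamma,2\gamma)$. They cover each point exactly $p$ times. So each has $\nu$-measure at most $p-(q-1)\alpha\le\alpha+\eta$.

Let $w:=\lceil\gamma K\rceil\le\alpha K+6/5$. Then $w\le K/10$. Also $w<11\alpha K/5$, which gives $\alpha/w>2\eta$. Divide $B'$ into equal arcs $Z_1,\dots,Z_w$, and let $Y\subseteq B$ be an arc of the same length $\gamma/w\le1/K$. Add to the family the sets
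\[
(B'\setminus Z_l)\cup Y\quad(l\in[w])\qquad\text{and}\qquad(B\setminus Y)\cup X_i\quad(i\in[m]).
\]
Each has length at least $\gamma$, and the family now has at most $q+w+m\le5.1K+m$ members.

Since $\nu(B')>\alpha$, some $l$ satisfies $\nu(Z_l)>\alpha/w$. The first kind of set then gives
\[
\nu(Y)>\alpha-\nu(B')+\nu(Z_l)>\alpha/w-\eta,
\]
and the second gives
\[
\nu(X_i)>\alpha-\nu(B)+\nu(Y)>\alpha/w-2\eta>0 .\qedhere
\]
\end{proof}

\subsection{Proof of Lemma~\ref{lem:small}}

\begin{proof}
We construct $\sQ$, then construct $\sP$, and finally exclude a homomorphism between them.

\smallskip
\noindent\emph{Step 1: the palette $\sQ$.}
Let $b$ be the denominator of $\alpha$. Put $m_j:=48\cdot2^j$, and choose $J$ with $(m_J-1)^2\ge b$. Let $H:=[0,2\alpha)$. For $0\le j\le J$, we define disjoint arcs $X^j_1,\dots,X^j_{m_j}$, called the \emph{cells of level $j$}.

The $48$ cells of level $0$ have length $\alpha$ and lie in $[2\alpha,\frac12)$. This is possible since $50\alpha\le\frac12$. For $j\ge1$, the cells of level $j$ divide $[1-2^{-j},1-2^{-j-1})$ into equal arcs. They have length $1/K_j$, where $K_j=m_{j-1}^2/6\ge384$.

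For $0\le j<J$, Lemma~\ref{lem:force} gives a family $\mathcal T_j$ that forces all cells of level $j+1$ and satisfies
\[
|\mathcal T_j|\le5.1K_{j+1}+m_{j+1}=0.85\,m_j^2+2m_j\le(m_j-1)^2 .
\]
Let $\mathcal T_J$ consist of the $b$ arcs of length $\alpha$ that start at the multiples of $1/b$. There are $(m_j-1)^2$ ordered pairs $(X^j_i,X^j_l)$ with $l\notin\{i,i+1\}$. For every $0\le j\le J$, assign the members of $\mathcal T_j$ to distinct such pairs.

Choose $n$ so that all endpoints of all arcs used so far are multiples of $1/n$, and let $\sC:=\{0,1/n,\dots,(n-1)/n\}$. For $(x,y)\in\sC^2$, define a test set $T(x,y)$ by the following rules, which concern disjoint sets of pairs.
\begin{enumerate}[label=(R\arabic*)]
\item Put $T(x,x):=X_1^0$ if $x\in H$, and $T(x,x):=H$ if $x\notin H$.
\item Put $T(x,y):=X_2^0$ if $x\in H$ and $y\notin H$.
\item Put $T(x,y):=X^0_{i+2}$ if $x\in X_i^0$ and $y\in X^0_{i+1}$, where $1\le i\le46$.
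\item Put $T(x,y):=T$ if $x\in X_i^j$, $y\in X_l^j$, and $T\in\mathcal T_j$ is assigned to $(X_i^j,X_l^j)$.
\end{enumerate}
All other pairs are called \emph{free}, and for them $T(x,y):=\T$. Let $\sQ$ be the palette on $\sC$ in which $(x,y,z)$ is admissible if $z\in T(x,y)$.

Clearly $|N_3(x,y)|\ge\alpha n$. For the other two positions, it suffices to show that each $x$ has at least $\alpha n$ partners $y$ such that $(x,y)$ and $(y,x)$ are both free. If $x\in H$, the other $2\alpha n-1\ge\alpha n$ colors in $H$ qualify. If $x\notin H$, we need only exclude $x$, the colors in $H$, and the cells of one level. These account for at most $1+2\alpha n+n/2\le(1-\alpha)n$ colors. Thus $\delta(\sQ)\ge\alpha$.

\smallskip
\noindent\emph{Step 2: the palette $\sP$.}
Put $L:=48+J$, $n_0:=2$ and $n_{t+1}:=n_t+2^{n_t^2}$. A \emph{tower} is a palette whose color set is the last member of a chain $C_0\subseteq\dots\subseteq C_L$ with $|C_t|\le n_t$ and the following properties.
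\begin{enumerate}[label=(T\arabic*)]
\item We have $C_0=\{a,a'\}$, where $(a,a,a')$ is admissible and possibly $a=a'$.
\item For each $t<L$, there is a probability measure $\mu_{t+1}$ supported in $C_{t+1}$ such that $\mu_{t+1}(N_3(x,y))>\alpha$ for all $x,y\in C_t$.
\end{enumerate}

Every palette $\sR$ with $\delta(\sR)>\alpha$ contains a tower. Indeed, $C_0$ exists since $\delta(\sR)>0$. Given $C_t$, the sets $N_3(x,y)$ with $x,y\in C_t$ cut the colors of $\sR$ into at most $2^{n_t^2}$ atoms. We obtain $C_{t+1}$ by adding one representative of each atom, and $\mu_{t+1}$ by giving it the relative size of its atom as weight.

Up to isomorphism, there are finitely many palettes that are towers. Let $\sP$ be their product, and fix a chain and measures for each factor. Using coordinate projections, we get $\sP\to\sR$ whenever $\delta(\sR)>\alpha$.

\smallskip
\noindent\emph{Step 3: there is no homomorphism.}
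Suppose that $g:\sP\to\sQ$ is a homomorphism. Let $\boldsymbol a$ and $\boldsymbol a'$ be the colors of $\sP$ whose coordinates are given by (T1). The triple $(\boldsymbol a,\boldsymbol a,\boldsymbol a')$ is admissible, so by (R1) exactly one of $g(\boldsymbol a)$ and $g(\boldsymbol a')$ lies in $H$. Change $\boldsymbol a$ into $\boldsymbol a'$ one coordinate at a time. At some step, membership of the image in $H$ changes.

From now on, $C_t$ and $\mu_t$ refer to the factor changed at that step. Write colors of $\sP$ as $(x,\bb)$, where $x$ belongs to this factor. Let $\bb_0$ list the other coordinates at that step. By (T2) in the other factors, we can choose $\bb_1,\dots,\bb_L$, with the coordinates of $\bb_t$ in the $t$-th members of their chains, so that each $(\bb_t,\bb_t,\bb_{t+1})$ is admissible in every coordinate. Put
\[
S_t:=\{g(x,\bb_t):x\in C_t\},
\]
and for $t\ge1$ let $\nu_t$ be the image of $\mu_t$ under $x\mapsto g(x,\bb_t)$. Then $\nu_t$ is supported in $S_t$, and $S_0$ meets both $H$ and its complement.

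If $x,y\in C_t$ and $z\in N_3(x,y)$, then $((x,\bb_t),(y,\bb_t),(z,\bb_{t+1}))$ is admissible in $\sP$. Applying $g$ and using (T2), we obtain
\begin{equation}\label{eq:spread}
\nu_{t+1}(T(u,v))>\alpha\qquad\text{for all }u,v\in S_t\text{ and }t<L .
\end{equation}
In particular, $S_{t+1}$ meets each of these sets $T(u,v)$.

By (R1) and (R2), if $S_t$ meets $H$ and its complement, then $S_{t+1}$ meets $H$, $X_1^0$ and $X_2^0$. Together with (R3), induction shows that $S_t$ meets $H,X_1^0,\dots,X^0_{t+1}$ for $1\le t\le47$. So $S_{47}$ meets every cell of level $0$.

If $S_{47+j}$ meets every cell of level $j$, then (R4) and~\eqref{eq:spread} give $\nu_{48+j}(T)>\alpha$ for every $T\in\mathcal T_j$. For $j<J$, the choice of $\mathcal T_j$ then shows that $S_{48+j}$ meets every cell of level $j+1$. By induction, $\nu_L$ gives measure greater than $\alpha$ to each of the $b$ arcs in $\mathcal T_J$. But these arcs cover every point exactly $\alpha b$ times, so their measures sum to $\alpha b$. This contradiction shows that $(\sP,\sQ)$ is a certificate for $\alpha$.
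\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

Theorem~\ref{thm:main} settles Problem~\ref{prob:palette} in full. Theorem~\ref{thm:values}, on the other hand, covers only part of the unit interval, and we have not been able to answer the following question.

\begin{problem}
Is every rational number in $[0,1)$ the cherry Tur\'an density of a single $3$-graph?
\end{problem}

By Lemma~\ref{lem:cone}, it would be enough to find certificates for the rationals in $(\frac1{100},\frac12)$. We did not optimize the constant $1/100$. However, our construction starts from many disjoint sets of measure $\alpha$, so values close to $1/2$ seem to require a different idea.

Two further questions are left open by our proofs. The first is whether the supremum defining $\pipal(F)$ is always attained when $F$ has an edge. If so, every cherry Tur\'an density would be rational. The second is whether the vertex-pair Tur\'an densities of single $3$-graphs, which accumulate at zero by~\cite{LMZ}, are also dense in some interval.

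\end{document}
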